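\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\delp}{\delta \pi}
\newcommand{\w}{\wedge}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\tb}{\textbf}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\su}{\mathfrak{su}(m+1,1)}

\begin{document}

\sloppy

\begin{center}
{\LARGE CR 1-rigidity and the second fundamental form}

\vspace{1pc}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1pc}

\noindent \tb{Abstract}$\;\,$
S.~H.~Wang proved that a CR submanifold of a sphere is 1-rigid under type
preserving CR deformations if all of its fundamental forms are Bochner rigid.
We give a short proof, in which the linearized structure equations are replaced
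by one real function, the variation of a defining function.
Only the second fundamental form has to be Bochner rigid, and the variation
of the immersion is shown to be an infinitesimal motion whether or not the
type is preserved.

\vspace{1pc}

\noindent \tb{MS classification:} 32V30, 53B25

\vspace{1pc}

1. CR submanifolds

\quad \quad 1.1 Fundamental forms

\quad \quad 1.2 Bochner rigid submanifolds

2. 1-rigidity

3. Rigidity of CR submanifolds

\begin{center}
\tb{\large Introduction}
\end{center}

A submanifold of small codimension in the sphere
$\Sigma^m = \partial \mathbb{B}^{m+1}$ tends to be determined by its induced
CR structure. Webster established this in CR codimension one [We], and Ebenfelt,
Huang and Zaitsev in CR codimension less than half the CR dimension [EHZ].
For the infinitesimal problem, Wang replaced the bound on the codimension by an
algebraic condition on the fundamental forms $F^2, \dots, F^{\tau}$, called
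Bochner rigidity. His main theorem [Wa, Theorem 4.1] states that
\emph{a Bochner rigid submanifold of CR dimension $\geq 2$ is 1-rigid under
type preserving CR deformations}.

Wang's proof, the only one known to us, has two parts. The structure equations
of the adapted frames are first refined. The blocks of the linearized
Maurer-Cartan form are then eliminated in turn, by differentiation and changes
of frame, with an appeal to Bochner rigidity at each order. The elimination
is written out for $\tau = 3$, and Wang asks whether the hypothesis on the type
of the deformation can be removed.

The purpose of this paper is to give a proof that dispenses with both parts
and treats all $\tau$ at once. It yields a stronger statement,
\tb{Theorem \ref{main}}:
\emph{if the second fundamental form of a submanifold of constant type and
CR dimension $\geq 2$ is Bochner rigid, then every infinitesimal CR deformation
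is an infinitesimal motion of the sphere.}

Let $Z$ be a lift of the immersion to the null cone in $\C^{m+1,1}$, and let
$Y$ be its variation. View the submanifold $M$ as a real hypersurface in
$\C^{n+1}$, and extend $Z$ and $Y$ off $M$. Then
\[
\rho = \la Z, Z \ra \qquad \mbox{and} \qquad h = \la Y, Z \ra + \la Z, Y \ra
\]
are a defining function of $M$ and its variation. The proof consists in showing
that $h$ vanishes to infinite order along $M$, once a multiple of $Z$ is
subtracted from $Y$. One application of Bochner rigidity gives $h = O(\rho^3)$.
From then on the obstruction at each order is a single number $g(p)$, where
$h = g \rho^k$. A holomorphic differential operator $D$ of order $k$ with
$DZ(p) = 0$ gives $D \bar{D} h(p) = 0$, whatever $Y$ may be, and this
forces $g(p) = 0$.

This induction, \emph{Step 3} below, is the part we believe to be new. It takes
the place of the order by order use of Bochner rigidity in [Wa], and of Huang's
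lemma [Hu] in [EHZ][Eb]. The other steps adapt known ideas. \emph{Step 1} is the
linearized CR Gau\ss{} equation [We][EHZ][Wa], read off from a Taylor expansion
in the manner of [ChM][Hu]. \emph{Step 2} is the classical characterization of
CR pluriharmonic functions [BF][Le]. \emph{Step 4} is an infinitesimal form of
Calabi's rigidity argument [Ca]. All of these steps are proved in full.

In \tb{Section 1} we recall the fundamental forms and choose coordinates.
In \tb{Section 2} the definition of 1-rigidity is translated into a statement
about $Y$. \tb{Section 3} contains the theorem, two corollaries, and their
proofs. The rigid neighborhood theorem and the results on the Whitney map
in [Wa] are not treated here.

Throughout, all data are $C^{\infty}$, and $M$ is connected, of dimension $2n+1$
with $n \geq 2$. Hermitian products are linear in the first argument.

\section{CR submanifolds}

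\subsection{Fundamental forms}

Let $\C^{m+1,1}$ carry the form
$\la \xi, \xi \ra = -|\xi^0|^2 + |\xi^1|^2 + \dots + |\xi^{m+1}|^2$.
Its null lines form the unit sphere $\Sigma^m \subset \C^{m+1}$, on which
SU$(m+1,1)$ acts. An immersion $f: M \hook \Sigma^m$ is a \emph{CR submanifold}
if each of its tangent spaces meets the complex tangent space of the sphere in a
complex subspace of dimension $n$. These subspaces define a contact distribution
$\mathcal{H}$ and a strictly pseudoconvex CR structure on $M$. The lift
$Z = (1, f)$ is a CR map with $\la Z, Z \ra = 0$.

Let $L_1, \dots, L_n$ be a local basis of the $(1,0)$ vector fields of $M$.
The osculating spaces, see [La][Wa], are
\[
E_k = \mbox{span} \, \{ \, L^{\alpha} Z \; : \; |\alpha| \leq k \, \},
\qquad L^{\alpha} = L_1^{\alpha_1} \cdots L_n^{\alpha_n}.
\]
They do not depend on the basis, since $(1,0)$ fields are closed under brackets.
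They lie in $Z^{\perp}$, since $\la L^{\alpha} Z, Z \ra = L^{\alpha} \la Z, Z \ra$.
The numbers $r_k = \dim E_k / E_{k-1}$, $k \geq 2$, are the \emph{type numbers}.
As in [Wa], \emph{constant type} means that they are constant and that
$n + r_2 + \dots + r_{\tau} = m$ for some $\tau$, that is,
$E_{\tau} = Z^{\perp}$.

Let $T$ be the complex span of $Z$ and all its first derivatives. It has
dimension $n+2$, and $T \cap Z^{\perp} = E_1$ has dimension $n+1$. Hence $T$ has
signature $(n+1,1)$, and $N = T^{\perp}$ is positive definite, with
$Z^{\perp} = E_1 \oplus N$. There is thus a unique sequence of mutually orthogonal
subspaces $W_k \subset N$ with $E_k = E_1 \oplus W_2 \oplus \dots \oplus W_k$.
The \emph{$k$-th fundamental form} is the homogeneous polynomial
\[
F^k : \, T^{1,0}_p M \to E_k / E_{k-1} \simeq W_k,
\qquad F^k(L) = L^k Z \bmod E_{k-1}.
\]

Near any point, a linear projection of $f$ identifies $M$ with a real
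hypersurface in $\C^{n+1}$. We use one standard fact [Bo, Chapter 9]:
\emph{a smooth CR function on a smooth real hypersurface extends locally to a
smooth function $v$ such that $\bar{\partial} v$ vanishes to infinite order along
the hypersurface.} CR functions will always be extended in this way, so that their
Taylor series at points of $M$ are formal holomorphic series. In particular
$\rho = \la Z, Z \ra$ is now defined on an open subset of $\C^{n+1}$, and it
vanishes on $M$.

\begin{lemma}\label{coord}
For each $p \in M$ there is a basis of $\C^{m+1,1}$ in which
\begin{equation}\label{normal}
Z = u \, (1, z, \phi, w), \qquad
\rho = |u|^2 \, ( w + \bar{w} + |z|^2 + |\phi|^2 ).
\end{equation}
Here $u(p) = 1$, the functions $(z, w) \in \C^n \times \C$ are local coordinates
centered at $p$, and $\phi$ is $N(p)$-valued with $\phi(p) = 0$, $d\phi(p) = 0$.
In particular $\rho$ is a defining function of $M$. For a suitable choice of
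$L_1, \dots, L_n$ we have $L_j(p) = \partial_{z_j}$ and
\begin{equation}\label{jets}
L^{\alpha} Z (p) = \partial_z^{\alpha} Z (p) \qquad \mbox{for all } \alpha.
\end{equation}
Consequently $\phi(z, 0) = \frac{1}{2} F^2(z) + O(|z|^3)$.
\end{lemma}

\emph{Proof.}$\;$ Take $e_0 = Z(p)$, orthonormal vectors
$e_1, \dots, e_n \in E_1(p)$, an orthonormal basis $e_{n+1}, \dots, e_m$ of $N(p)$,
and a null vector $e_{m+1} \in T(p)$ orthogonal to $e_1, \dots, e_n$ with
$\la e_{m+1}, e_0 \ra = 1$. This gives \eqref{normal}. Since $Z$ and its first
derivatives at $p$ span $T(p)$, we have $d\phi(p) = 0$, and
$dz_1, \dots, dz_n, dw$ are independent at $p$. The coordinates $(z,w)$ are
holomorphic to infinite order along $M$. So, along $M$, the fields
\[
L_j = \partial_{z_j}
- \frac{\bar{z}_j + \la \phi_{z_j}, \phi \ra}{1 + \la \phi_w, \phi \ra} \, \partial_w
\]
are tangent and of type $(1,0)$. In the ring of Taylor series at $p$, let $I$ be
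the ideal generated by $\bar{z}, \bar{w}$. Both $L_j$ and $\partial_{z_j}$
preserve $I$, and they agree modulo $I$. This proves \eqref{jets}, and the case
$|\alpha| = 2$ gives the last assertion. $\; \square$

\subsection{Bochner rigid submanifolds}

Let $W$ be a Hermitian vector space. For $W$-valued holomorphic polynomials
$F, P$ on $\C^n$, set $\gamma(F, P) = \la F, P \ra + \la P, F \ra$.

\begin{definition}{\textnormal{[Wa]}}\;
A homogeneous polynomial $F$ is \emph{Bochner rigid} if, for $P$ homogeneous of
the same degree, $\gamma(F, P)$ is divisible by $|z|^2$ only when it is zero.
A CR submanifold of constant type is \emph{Bochner rigid} if every $F^k$ is
Bochner rigid at every point.
\end{definition}

For $F^k$ one takes $W = W_k$, and $|z|^2$ is the Levi form, as it is
in \eqref{normal}. Constant factors in $F^k$ or in the Levi form are immaterial.

\begin{lemma}\label{relation}
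Suppose $M$ has constant type and $F^2$ is Bochner rigid at $p$. For each
$k \geq 2$ there is a constant coefficient operator
$D = \sum_{|\alpha| \leq k} c_{\alpha} \partial_z^{\alpha}$, of order exactly $k$,
with $D Z(p) = 0$.
\end{lemma}

\emph{Proof.}$\;$ If $r_2 = \binom{n+1}{2}$, the components of $F^2$ span all
quadratic forms. Then $|z|^4 = \sum_{i,j} z_i z_j \, \overline{z_i z_j}$ equals
$\la F^2, P \ra$ for some $P$, and $\gamma(F^2, P) = 2 |z|^4$, contrary to
hypothesis. Hence $r_2 < \binom{n+1}{2}$. As $r_2$ is constant, there is a relation
$\sum_{|\alpha| \leq 2} b_{\alpha} L^{\alpha} Z = 0$ on $M$ near $p$, with smooth
coefficients, whose second order coefficients do not all vanish at $p$.
Apply $L_1^{k-2}$, evaluate at $p$, and use \eqref{jets}. $\; \square$

\section{1-rigidity}

A \emph{CR deformation} of $f$ is a smooth family of CR immersions $f_t$,
$f_0 = f$, which induce the same CR structure on $M$. It is
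\emph{type preserving} if the type numbers do not change. For any CR deformation,
$Y = (0, \frac{d}{dt} f_t |_{t=0})$ satisfies the following definition,
which is the homogeneous form of the one used in [DLR][Re].

\begin{definition}
An \emph{infinitesimal CR deformation} of $f$ is a CR map $Y: M \to \C^{m+1,1}$
with $\re \la Y, Z \ra = 0$. It is \emph{trivial} if $Y = A Z + \lambda Z$ for a
constant $A \in \su$ and a function $\lambda$.
\end{definition}

Wang formulates 1-rigidity with frames, and we now relate the two notions.
Let $f$ be of constant type. Regard elements of SU$(m+1,1)$ as frames
$e = (e_0, \dots, e_{m+1})$. A frame is \emph{adapted} if $e_0$ spans $E_0$, the
vectors $e_0, \dots, e_n$ span $E_1$, the next ones span $W_2, \dots, W_{\tau}$ in
turn, and $e_{m+1} \in T$. A change of adapted frame is thus an element of
SU$(m+1,1)$ that preserves $E_0, W_2, \dots, W_{\tau}$.

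Let $e_t = e \exp(t U_1 + \cdots)$ be local adapted frame fields along a type
preserving CR deformation, and expand
$e_t^{-1} d e_t = \pi + t \, \delp + \cdots$. Setting $U = e \, U_1 e^{-1}$, we get
\[
\delp = d U_1 + [\pi, U_1], \qquad d U = e \, \delp \, e^{-1}.
\]
Let $X$ be any vector field on $M$ and $L$ any $(1,0)$ field. For every $t$, the
derivative $\bar{L} e_0$ lies in $E_0$, the derivative $X e_0$ lies in $T$, and $L$
takes sections of $E_k$ to sections of $E_{k+1}$. These conditions say that certain
entries of $e_t^{-1} d e_t$ vanish on $\bar{L}$, $X$ or $L$. They pass to $\delp$,
where they read
\begin{equation}\label{adm}
(\bar{L} U) E_0 \subset E_0, \qquad (X U) E_0 \subset T, \qquad
(L U) E_k \subset E_{k+1} \quad (k \geq 0).
\end{equation}
A solution of the deformation equation of [Wa] is subject to the same linearized
conditions, whether or not it comes from a family $f_t$.

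Changing the adapted frames $e_t$ adds to $U$ an arbitrary $\su$-valued function
$K$ that preserves $E_0, W_2, \dots, W_{\tau}$. The submanifold is
\emph{1-rigid under type preserving CR deformations} if, for every solution,
such a change makes $\delp = 0$. In other words, $U$ must be the sum of a
constant and a function $K$ of this kind.

\begin{lemma}\label{translate}
If all infinitesimal CR deformations of $f$ over connected open sets are trivial,
then $f$ is 1-rigid under type preserving CR deformations.
\end{lemma}

\emph{Proof.}$\;$ Let $U$ be $\su$-valued and satisfy \eqref{adm}.
Put $Y = U Z - (U Z)^0 Z$, so that $Y^0 = 0$. By \eqref{adm}, $\bar{L} Y$ is a
multiple of $Z = (1, f)$, hence zero. Also $\re \la Y, Z \ra = 0$, because $U$ is
skew Hermitian and $Z$ is null. So $Y$ is trivial, and $K = U - A$ preserves $E_0$
for some constant $A \in \su$. Now use \eqref{adm} in the identity
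\[
K (X s) = X (K s) - (X U) s .
\]
With $s = Z$ it shows that $K$ preserves $T$. With $X = L$ and $s$ a section
of $E_k$ it shows inductively that $K$ preserves every $E_k$.
Being skew Hermitian, $K$ then preserves $N$ and every $W_k$. $\; \square$

\section{Rigidity of CR submanifolds}

\begin{theorem}\label{main}
Let $f: M \hook \Sigma^m$ be a CR submanifold of constant type and CR dimension
$n \geq 2$, whose second fundamental form is Bochner rigid at every point.
Then every infinitesimal CR deformation of $f$ is trivial, and $f$ is 1-rigid
under type preserving CR deformations. In particular, this holds for every
Bochner rigid submanifold.
\end{theorem}

The first conclusion applies to the variation of any CR deformation, type
preserving or not, and so answers Wang's question. The corollaries below should be
compared with [Wa, Corollaries 4.1, 4.2], where every type number is bounded in
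the first, and $\min(q,s)$ is $2$ or $3$ in the second.

\begin{corollary}\label{small}
The conclusions of Theorem \ref{main} hold for every CR submanifold of constant
type with $r_2 < \frac{n}{2}$.
\end{corollary}

\begin{corollary}\label{grass}
They hold for the inverse image, under the Hopf map, of the Pl\"ucker embedding of
$Gr(q, \C^{q+s})$, whenever $qs \geq 2$.
\end{corollary}

\emph{Proof of Theorem \ref{main}.}$\;$ By \tb{Lemma \ref{translate}} it suffices
to prove the first conclusion. Let $Y$ be an infinitesimal CR deformation. We work
near a point of $M$, extend $Z$ and $Y$ as in \tb{Section 1}, and set
\[
h = \la Y, Z \ra + \la Z, Y \ra .
\]
Since $h$ vanishes on $M$, we have $h = g \rho$ with $g$ smooth and real.
Replacing $Y$ by $Y - \lambda Z$, with $\lambda$ a CR function, replaces $g$ by
$g - \lambda - \bar{\lambda}$.

\emph{Step 1. The form $\partial \bar{\partial} g$ vanishes on $\mathcal{H}$.}$\;$
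Fix $p \in M$ and use \tb{Lemma \ref{coord}}. Dividing $Z$ and $Y$ by $u$ does not
change $g$, and subtracting a CR multiple of $Z$ from $Y$ does not change
$\partial \bar{\partial} g(p)$. For this step we may therefore assume
$Z = (1, z, \phi, w)$ and $Y = (0, a, b, c)$. On $w = 0$ the equation $h = g \rho$
becomes
\[
2 \, \re \big( c + \la a, z \ra + \la b, \phi \ra \big)
= g \, \big( |z|^2 + |\phi|^2 \big).
\]
The Taylor series of $a, b, c, \phi$ are holomorphic, and that of $\phi(z,0)$
begins with $F = \frac{1}{2} F^2$. Comparing terms of bidegree $(2,2)$ in
$(z, \bar{z})$ gives
\[
\gamma(F, b_2) = g(p) \, |F|^2 + g_{1,1} \, |z|^2,
\]
where $b_2$ is the quadratic part of $b(z,0)$ and
$g_{1,1} = \sum g_{z_i \bar{z}_j}(p) \, z_i \bar{z}_j$. Thus
$\gamma(F, P) = g_{1,1} |z|^2$, where $P$ is the $W_2$-component of
$b_2 - \frac{1}{2} g(p) F$. By Bochner rigidity $g_{1,1} = 0$, as claimed.

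\emph{Step 2. We may assume $h = O(\rho^3)$.}$\;$
Let $\eta$ be the pullback of $\partial g$ to $M$, and let $\theta$ be a contact
form. By \emph{Step 1}, $d \eta = \theta \w \sigma$ for a 1-form $\sigma$.
Differentiating gives $d \theta \w \sigma = 0$ on $\mathcal{H}$. As $d \theta$ is
nondegenerate on $\mathcal{H}$, which has real dimension $2n \geq 4$, it follows
that $\sigma |_{\mathcal{H}} = 0$. Hence $d \eta = 0$, and locally
$\eta = d \lambda$. The function $\lambda$ is CR, because $\eta$ annihilates
$(0,1)$ vectors. Since $\eta + \bar{\eta} = dg$ on $M$, we may adjust $\lambda$ by a
constant so that $\lambda + \bar{\lambda} = g$ on $M$.

Extend $\lambda$. At a point $p \in M$, the form
$\partial ( g - \lambda - \bar{\lambda} ) = \partial g - d \lambda$ is complex linear
and vanishes on the real hyperplane $T_p M$, so it is zero. Therefore the real
function $g - \lambda - \bar{\lambda}$ is $O(\rho^2)$.
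Replace $Y$ by $Y - \lambda Z$.

\emph{Step 3. The function $h$ vanishes to infinite order along $M$.}$\;$
Suppose $h = g_k \, \rho^k$ with $g_k$ smooth and $k \geq 3$. Fix $p \in M$, and take
$D$ of order $k$ from \tb{Lemma \ref{relation}}. Since $Y$ and $Z$ have holomorphic
Taylor series and $D Z(p) = 0$,
\[
D \bar{D} h (p) = \la D Y(p), D Z(p) \ra + \la D Z(p), D Y(p) \ra = 0 .
\]
On the other hand, $D$ differentiates only in $z$, and on $w = 0$ we have
$h = g_k(p) \, |z|^{2k} + O(|z|^{2k+1})$ by \eqref{normal}. As
$|z|^{2k} = \sum_{|\alpha| = k} \frac{k!}{\alpha !} z^{\alpha} \bar{z}^{\alpha}$,
\[
D \bar{D} h (p) = g_k(p) \, k! \sum_{|\alpha| = k} \alpha ! \, |c_{\alpha}|^2 .
\]
The sum is positive, so $g_k(p) = 0$. Since $p$ was arbitrary,
$h = O(\rho^{k+1})$, and the claim follows by induction.

\emph{Step 4. $Y$ is trivial.}$\;$
Let $\partial^{\alpha}$ now denote holomorphic derivatives in the standard
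coordinates of $\C^{n+1}$. By \emph{Step 3}, on $M$,
\begin{equation}\label{gram}
\la \partial^{\alpha} Y, \partial^{\beta} Z \ra
+ \la \partial^{\alpha} Z, \partial^{\beta} Y \ra
= \partial^{\alpha} \bar{\partial}^{\beta} h = 0
\qquad \mbox{for all } \alpha, \beta .
\end{equation}
At each point the vectors $\partial^{\alpha} Z$ span $E_{\tau} + T = \C^{m+1,1}$.
By \eqref{gram}, a linear relation among them also holds among the
$\partial^{\alpha} Y$. So there is a unique endomorphism $A(p)$ with
\begin{equation}\label{defA}
\partial^{\alpha} Y = A \, \partial^{\alpha} Z
\qquad \mbox{on $M$, for all } \alpha .
\end{equation}
It is skew Hermitian by \eqref{gram}, and it is smooth in $p$ because finitely many
of the $\partial^{\alpha} Z$ form a local basis. A vector $X$ tangent to $M$ acts on
$\partial^{\alpha} Y$ and $\partial^{\alpha} Z$ as its $(1,0)$ part does. Applying
$X$ to \eqref{defA}, and using \eqref{defA} at the next order, we get
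$(X A) \, \partial^{\alpha} Z = 0$ for all $\alpha$. Hence $A$ is locally constant.
Absorbing its trace into $\lambda$, we find that the original $Y$ is locally
$A Z + \lambda Z$ with $A \in \su$.

It remains to see that the local matrices agree. On an overlap, the difference $B$
of two of them has $Z$ as an eigenvector. The eigenvalue is continuous and takes
finitely many values, so it is locally constant. The derivatives of $Z$ then lie in
the same eigenspace, and they span $\C^{m+1,1}$. So $B$ is a scalar, and it is zero
because it is trace free. As $M$ is connected, $Y$ is trivial. $\; \square$

\vspace{1pc}

\emph{Proof of Corollary \ref{small}.}$\;$ Huang's lemma [Hu] states that a sum of
fewer than $n$ products $\varphi_j \bar{\psi}_j$, with $\varphi_j, \psi_j$
holomorphic on $\C^n$ and vanishing at $0$, is divisible by $|z|^2$ only if it is
zero. Since $\gamma(F^2, P)$ is a sum of $2 r_2$ such products, $F^2$ is Bochner
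rigid. $\; \square$

\emph{Remark.}$\;$ The bound in [Wa] is stated with $\leq$, but equality does not
guarantee Bochner rigidity. For $n = 2$,
$\gamma(z_1^2 + z_2^2, \, z_1^2 - z_2^2) = 2 \, |z|^2 ( |z_1|^2 - |z_2|^2 )$.

\emph{Proof of Corollary \ref{grass}.}$\;$ The group U$(q+s)$ acts transitively on
the submanifold, so it is enough to look at one point. In the standard chart
$Z = (1, \, t, \, t x, \, t \mu(x))$, where $x$ is a $q \times s$ matrix and $\mu(x)$
lists its minors of size $\geq 2$. Take $p$ at $t = 1$, $x = 0$.
In \tb{Lemma \ref{coord}} the set $w = 0$ is $t = 1$, and on it $z = x$,
$\phi = \mu(x)$. The minors are linearly independent, so $E_{\tau} = Z^{\perp}$ for
large $\tau$ by \eqref{jets}, and $\frac{1}{2} F^2$ is the list of $2 \times 2$
minors. Suppose $\gamma(F^2, P) = |x|^2 Q$, with $Q$ a Hermitian form. Then $Q$
vanishes on the rank one matrices $x_{ia} = \xi_i \zeta_a$. The monomials
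$\xi_i \zeta_a \bar{\xi}_j \bar{\zeta}_b$ are linearly independent, so $Q = 0$.
$\; \square$

\vspace{2pc}

\begin{center}
\tb{\large References}
\end{center}

\noindent [BF] Bedford, Eric; Federbush, Paul, Pluriharmonic boundary values,
T\^ohoku Math. J. 26 (1974), 505--511

\noindent [Bo] Boggess, Albert, \emph{CR manifolds and the tangential
Cauchy-Riemann complex}, CRC Press (1991)

\noindent [Ca] Calabi, Eugenio, Isometric imbedding of complex manifolds,
Ann. of Math. 58 (1953), 1--23

\noindent [ChM] Chern, S. S.; Moser, J. K., Real hypersurfaces in complex
manifolds, Acta Math. 133 (1974), 219--271

\noindent [DLR] Della Sala, Giuseppe; Lamel, Bernhard; Reiter, Michael,
Local and infinitesimal rigidity of hypersurface embeddings, arXiv:1507.08842

\noindent [Eb] Ebenfelt, Peter, Partial rigidity of degenerate CR embeddings into
spheres, arXiv:1208.2731

\noindent [EHZ] Ebenfelt, Peter; Huang, Xiaojun; Zaitsev, Dmitri, Rigidity of
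CR-immersions into spheres, Comm. Anal. Geom. 12 (2004), 631--670

\noindent [Hu] Huang, Xiaojun, On a linearity problem for proper holomorphic maps
between balls in complex spaces of different dimensions,
J. Differential Geom. 51 (1999), 13--33

\noindent [La] Lamel, Bernhard, Holomorphic maps of real submanifolds in complex
spaces of different dimensions, Pacific J. Math. 201 (2001), 357--387

\noindent [Le] Lee, John M., Pseudo-Einstein structures on CR manifolds,
Amer. J. Math. 110 (1988), 157--178

\noindent [Re] Reiter, Michael, The reflection map and infinitesimal deformations
of sphere mappings, arXiv:1906.02587

\noindent [Wa] Wang, Sung Ho, 1-rigidity of CR submanifolds in spheres,
arXiv:math/0506134

\noindent [We] Webster, S. M., The rigidity of C-R hypersurfaces in a sphere,
Indiana Univ. Math. J. 28 (1979), 405--416

\end{document}
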